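\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Dp}{\mathscr{D}^p_\alpha}
\newcommand{\Hp}{\mathscr{H}^p}
\newcommand{\Ap}{A^p_\beta}
\newcommand{\Ch}{\mathbb{C}_{1/2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Zeros in Bergman and Hardy spaces of Dirichlet series]{Bounded zero sequences in Bergman and Hardy spaces of Dirichlet series: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Dp$ be the $L^p$ version of the Hilbert space of Dirichlet series with $\sum |a_n|^2/[d(n)]^\alpha<\infty$, where $\alpha>0$. Brevig proved that for $p=2$ its bounded zero sequences are those of a weighted Bergman space of a half-plane. We show that this holds if and only if $0<p<p_\alpha$, where $p_\alpha>2$ solves $p/2-1=2^\alpha\log(p/2)$. For the Hardy spaces $\Hp$, the Blaschke condition describes the bounded zero sequences only when $p=2$. For $p>2$ we find all $\eta$ such that $\sum(\sigma_j-1/2)^\eta<\infty$ is a sufficient condition.
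\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha>0$, and let $z_q$ be independent random variables, indexed by the primes $q$, with density $(\pi\Gamma(\alpha))^{-1}(\log|z|^{-2})^{\alpha-1}$ in the unit disc. For $\alpha=0$ we take them uniformly distributed on the unit circle. In both cases $\E|z_q|^{2k}=(k+1)^{-\alpha}$. The Bohr lift of a Dirichlet polynomial $f$ is the polynomial $F$ obtained on replacing each $q^{-s}$ by $z_q$. For $0<p<\infty$, let $\Dp$ be the completion of the Dirichlet polynomials with respect to
\[\|f\|_p=\left(\E|F(z)|^p\right)^{1/p}.\]
Its elements are Dirichlet series analytic in $\Ch=\{s=\sigma+it:\sigma>1/2\}$. Since $\|f\|_2^2=\sum|a_n|^2/[d(n)]^\alpha$, the space $\mathscr D^2_\alpha$ is the Hilbert space $\mathscr D_\alpha$ of \cite{brevig}. The cases $\alpha=0$ and $\alpha=1$ are the Hardy spaces $\Hp$ of \cite{HLS,bayart} and the Bergman spaces $\mathcal B^p$ of \cite{BL}.

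Put $\beta=2^\alpha-1$. For $\alpha>0$ we compare $\Dp$ with the space $\Ap$ of analytic functions $G$ in $\Ch$ for which
\[\|G\|_{\Ap}^p=\int_{\Ch}|G(s)|^p\left(\sigma-\tfrac12\right)^{\beta-1}dm(s)<\infty.\]
We write $S\in Z(\mathscr C)$ if some function in the class $\mathscr C$, not identically zero, vanishes on the sequence $S$. Multiplicities are always counted. Zeros of Dirichlet series recur vertically, by almost periodicity, so the comparison is made for bounded $S$.

Seip \cite{seip} showed that the bounded sequences in $Z(\mathscr H^2)$ are those which satisfy the Blaschke condition. Building on this and on an embedding theorem of Olsen \cite{olsen}, Brevig \cite{brevig} showed that $\mathscr D^2_\alpha$ and $A^2_\beta$ have the same bounded zero sequences. We determine all $p$ for which the latter theorem is true. Define $p_\alpha>2$ by
\[\frac{p_\alpha/2-1}{\log(p_\alpha/2)}=2^\alpha.\]
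For example, $p_1=7.02\ldots$, and $p_\alpha\to2$ as $\alpha\to0$.

\begin{thm}\label{thm:main}
Let $\alpha>0$ and $0<p<\infty$.
\begin{itemize}
\item[(a)] $Z(\Dp)\subset Z(\Ap)$.
\item[(b)] If $p<p_\alpha$, then every bounded sequence in $Z(\Ap)$ belongs to $Z(\Dp)$.
\item[(c)] If $p\geq p_\alpha$, then some bounded sequence in $Z(\Ap)$ does not belong to $Z(\Dp)$.
\end{itemize}
\end{thm}

The methods also apply when $\alpha=0$, where \cite{seip,brevig} give partial results. For $p>2$ set
\[\eta_p=\lambda_p e^{1-\lambda_p},\qquad \lambda_p=\frac{\log(p/2)}{p/2-1},\]
so that $2/p<\eta_p<1$.

\begin{thm}\label{thm:hardy}
\leavevmode
\begin{itemize}
\item[(a)] Let $2<p<\infty$ and $\eta>0$. Every bounded sequence $(\sigma_j+it_j)$ in $\Ch$ with $\sum_j(\sigma_j-1/2)^\eta<\infty$ belongs to $Z(\Hp)$ if and only if $\eta<\eta_p$.
\item[(b)] If $0<p<2$, then $Z(\Hp)$ contains a bounded sequence for which $\sum_j(\sigma_j-1/2)=\infty$.
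\end{itemize}
\end{thm}

In particular the Blaschke condition is not sufficient for $p>2$, which settles a question left open in \cite{seip}. This is so even though $\Hp$ embeds locally into $H^p(\Ch)$ for $p>2$, by the recent theorem of Chen, Fang, Guo, Hou, Shao and Zhou \cite{chen}. The best sufficient exponent known to us was $2/p$, due to Seip \cite{seip} and Bayart and Brevig \cite{BB}. For $p=4$ it is $1/2$, whereas $\eta_4=(e\log2)/2=0.942\ldots$. Part (b) answers \cite[Problem 2.3]{SS}. It is a short deduction from the construction which Allu and Mondal \cite{AM} based on Harper's theorem \cite{harper}.

Theorem \ref{thm:main}(a) comes from a local embedding of $\Dp$ into $\Ap$, valid for every $p>0$. For even integers $p$ this embedding follows from \cite{olsen}. We prove it with Jensen measures and an estimate modelled on Gallager's proof of the coding theorem \cite{gallager}. Part (b) keeps the two steps of \cite{seip,brevig}, a discretization and an iteration, but needs a different discretization. Ours uses integers with a prescribed number of prime factors in each of a sequence of ranges, a device familiar from work on multiplicative energy \cite{BMT}. The norm is then estimated like a moment of a multiplicative cascade \cite{KP}. The analogy with branching random walks is also central in \cite{harper,chen}. Part (c) is a three circles argument, in a variable which counts prime factors, between an $L^p$ estimate and an $L^2$ estimate.

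Throughout, $q$ denotes a prime, and
\[\theta=2^\alpha=\beta+1,\qquad r=p/2,\qquad \delta=\sigma-1/2,\qquad \Omega_R=\{s:0<\delta<R,\ |t|<R\}.\]
For $p>2$, the condition $p<p_\alpha$ reads $r-1<\theta\log r$. The constants implied by $\ll$, $\asymp$ and $O$ may depend on $\alpha$, $p$ and other fixed parameters.

\section{Proof of Theorem \ref{thm:main}}
The \emph{level} of $q$ is the integer $l=l(q)$ with $e^{l-1}<\log q\le e^l$. Thus $2$ is the only prime of level $0$. The prime number theorem with the classical error term gives
\begin{equation}\label{eq:pnt}
\sum_{l(q)=l}\frac1q=1+O(e^{-l}),\qquad \sum_{l(q)=l}q^{-1-u}\ll\min\left(1,\frac1{e^l|u|}\right),
\end{equation}
for bounded $u$ with $\re u\geq -Ce^{-l}$. Unless otherwise stated, the lemmas below allow $\alpha=0$.

We say that an analytic function $G$ in $\Ch$ is \emph{moderate} if $|G(s)|\ll1+\delta^{-C}$ for some $C$. Zeros will be counted with a local form of Jensen's formula. Fix non-negative $\chi_1\in C_c^\infty(0,1)$ and $\chi_2\in C_c^\infty(\mathbb R)$ with $\int\chi_1=1$ and $\chi_2=1$ on $[0,1]$.

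\begin{lem}\label{lem:green}
Let $G\not\equiv0$ be moderate, with zeros $1/2+\delta_j+it_j$. For fixed $R$,
\begin{equation}\label{eq:logint}
\int_{-R}^R\big|\log|G(1/2+\delta+it)|\big|\,dt\ll\log(2+1/\delta),\qquad 0<\delta<R.
\end{equation}
Moreover, for $0<\delta<1$,
\begin{equation}\label{eq:green}
2\pi\sum_j(\delta_j-\delta)^+\chi_1(t_j)\chi_2(\delta_j)=\int\chi_1(t)\log|G(1/2+\delta+it)|\,dt+O(1).
\end{equation}
\end{lem}
\begin{proof}
In the half-plane $\sigma>1/2+\delta$, the function $\log|G|$ is at most $O(\log(2+1/\delta))$ and is majorized by its Poisson integral. Evaluating at a fixed point with $\sigma>R+2$ where $G\ne0$, we get \eqref{eq:logint}. The Laplacian of $(\sigma-1/2-\delta)^+\chi_1(t)\chi_2(\sigma-1/2)$ is the measure $\chi_1(t)\,dt$ on the line $\sigma=1/2+\delta$, plus a uniformly bounded function supported in a fixed $\Omega_R$. So \eqref{eq:green} follows from Green's formula and \eqref{eq:logint}.
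\end{proof}

\subsection{The local embedding}
In the next lemma, $z$ is one of the variables $z_q$.

\begin{lem}\label{lem:jensen}
Set $P_w(z)=1+2\re\sum_{k\geq1}(k+1)^\alpha\overline w^kz^k$. If $|w|$ is small enough, depending only on $\alpha$, then $P_w\geq1/2$ and $\log|g(w)|\le\E[P_w\log|g|]$ for every polynomial $g$.
\end{lem}
\begin{proof}
Choose $c>0$ with $\sum_{k\ge1}(k+1)^\alpha c^k\le1/4$ and let $|w|\le c$. Then $P_w\ge1/2$. It suffices to treat $g(z)=z-\zeta$, and by continuity we may take $\zeta\neq0$. Integration over circles gives
\[\E[P_w\log|g|]=\E\log\max(|z|,|\zeta|)-\re\sum_{k\geq1}\frac{(k+1)^\alpha}k\Big(\frac w\zeta\Big)^k\E\min(|z|,|\zeta|)^{2k}.\]
If $|w|\le c|\zeta|$, we subtract $\log|w-\zeta|$ and obtain
\[\E\log^+|z/\zeta|+\re\sum_{k\geq1}\frac{(k+1)^\alpha}k\Big(\frac w\zeta\Big)^k\E\big(|z|^{2k}-|\zeta|^{2k}\big)^+.\]
This is non-negative, since $(|z|^{2k}-|\zeta|^{2k})^+\le2k\log^+|z/\zeta|$. If $|w|>c|\zeta|$, we use instead that $\E[P_w\log|g|]\geq\E\log|z|-1/4$, while $\log|g(w)|\le\log((1+1/c)|w|)$.
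\end{proof}

Let $\mathcal W$ be the set of sequences $w=(w_q)\in\ell^2$ with $|w_q|\le\min(Cq^{-1/2},0.99)$, where $C$ is fixed. Inner products and norms of such sequences are taken in $\ell^2$.

\begin{lem}\label{lem:sep}
Let $\mu$ be a finite measure on $\mathcal W$, let $0<\rho<1$, and put $\tau=\rho/(1+\rho)$. Suppose that for $\mu$-almost every $w$ there are sets $R_j$, whose union has full measure, and points $v_j\in\mathcal W$ such that
\begin{gather}
\re\langle w-v_j,w'-v_j\rangle\le C\quad\text{for }w'\in R_j,\label{eq:sep1}\\
\sum_j\Big(\mu(R_j)e^{-(1-\rho)\theta\|w-v_j\|^2}\Big)^\tau\le M(w)^\tau.\label{eq:sep2}
\end{gather}
Then, for every Dirichlet polynomial $f$,
\[\int|F(w)|^pe^{-\theta\|w\|^2}\frac{d\mu(w)}{M(w)}\ll\|f\|_p^p,\]
with a constant depending only on $\alpha$, $\rho$ and $C$.
\end{lem}
\begin{proof}
Fix $q_0$ so that Lemma \ref{lem:jensen} applies to $w_q$ for $q>q_0$, and put $P_w=\prod_{q>q_0}P_{w_q}(z_q)$. The function $P_{w_q}-1$ has mean zero and is $O(q^{-1/2})$, and
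\[\E(P_{w_q}-1)(P_{w'_q}-1)=2\theta\re w_q\overline{w'_q}+O(q^{-2}).\]
Taylor expansion in each factor therefore gives $\E[P_w\log P_w]=\theta\|w\|^2+O(1)$ and, for finitely many fixed real $x_i$,
\begin{equation}\label{eq:mom}
\E\prod_iP_{w^{(i)}}^{x_i}\asymp\exp\Big(\theta\Big\|\sum_ix_iw^{(i)}\Big\|^2-\theta\sum_ix_i\|w^{(i)}\|^2\Big).
\end{equation}
The same bounds hold for the partial products, which justifies the passage to infinitely many primes.

For $q\le q_0$, average the Poisson measures of $w_q$ over the circles of radius greater than $0.995$, using the conditional law of $|z_q|$. This gives a bounded probability density $Q_w$ in these variables, for which the inequality of Lemma \ref{lem:jensen} also holds. Write $\E_w=\E[Q_wP_w\,\cdot\,]$ and $Z=\int P_{w'}\,d\mu(w')$. Treating one variable at a time, and then using concavity of the logarithm, we get
\begin{align*}
\log|F(w)|^p&\le\E_w\log\frac{|F|^p}Z+\E_w\log P_w+\E_w\log\frac Z{P_w}\\
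&\le\log\E\Big[|F|^p\frac{P_w}Z\Big]+\theta\|w\|^2+\frac1\tau\log\E_w\Big(\frac Z{P_w}\Big)^\tau+O(1).
\end{align*}
Let $Z_j=\int_{R_j}P_{w'}\,d\mu(w')$. By \eqref{eq:mom} and \eqref{eq:sep1}, we have $\E_w[P_{w'}/P_{v_j}]\ll1$ on $R_j$. H\"older's inequality and \eqref{eq:mom} now give
\[\E_w\Big(\frac{Z_j}{P_w}\Big)^\tau\le\Big(\E_w\frac{Z_j}{P_{v_j}}\Big)^\tau\Big(\E_w\frac{P_{v_j}^\rho}{P_w^\rho}\Big)^{\tau/\rho}\ll\Big(\mu(R_j)e^{-(1-\rho)\theta\|w-v_j\|^2}\Big)^\tau.\]
Hence $|F(w)|^pe^{-\theta\|w\|^2}\ll M(w)\E[|F|^pP_w/Z]$. It remains to note that $\int (P_w/Z)\,d\mu(w)=1$.
\end{proof}

Taking a point mass at $(q^{-s})$, we find that $|f(s)|\ll(1+\delta^{-\theta/p})\|f\|_p$. Thus the functions in $\Dp$ are moderate.

\begin{lem}[Local embedding]\label{lem:embed}
If $\alpha>0$ and $0<p<\infty$, then
\[\int_{\Omega_1}|f(s)|^p\delta^{\beta-1}\,dm(s)\ll\|f\|_p^p.\]
\end{lem}
\begin{proof}
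Choose $a$ and $\rho$ with $1<a<(1-\rho)\theta$. Let $\mu$ be the image of the measure $\delta^{a-2}dm$ on $\Omega_1$ under $s\mapsto w=(q^{-s})$. Given $s$ and $h\geq1$, let $R_h$ correspond to those $s'$ with $3e^{-h}<|s+\overline{s'}-1|\le3e^{1-h}$. Only $h$ with $\delta e^h\ll1$ occur, and $\mu(R_h)\ll e^{-ah}$. Let $v_h$ be $w$ with the entries of level greater than $h$ replaced by $0$. Then \eqref{eq:pnt} gives \eqref{eq:sep1}, as well as
\[\|w-v_h\|^2=\log(e^{-h}/\delta)+O(1),\qquad\|w\|^2=\log(1/\delta)+O(1).\]
So \eqref{eq:sep2} holds with $M\asymp\delta^a$, and Lemma \ref{lem:sep} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The norm is invariant under vertical translations, and $f\in\Dp$ is bounded for $\delta\geq1$. By Lemma \ref{lem:embed}, $f(s)/s^M\in\Ap$ for large $M$.
\end{proof}

We shall also need a version on a single line. A \emph{profile} is a complex sequence $c=(c_l)_{l\geq0}$ with $c_0=1$ and $|c_l|^2\le e$. We put
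\[f_c(s)=F\big((c_{l(q)}q^{-s})_q\big),\qquad H_L(c)=\sum_{l=1}^L(\theta|c_l|^2-1).\]

\begin{lem}\label{lem:line}
Given $\theta_0>1$, there is $\gamma>0$ with the following property. Let $L$ be large, and let $\mathcal C$ be a finite set of profiles such that every $c\in\mathcal C$ satisfies
\[\theta|c_l|^2\geq\theta_0\quad(1\le l\le L),\qquad\sum_{c'\in\mathcal C}\exp\Big(-\gamma\sum_{l\le L}|c_l-c'_l|^2\Big)\le2.\]
Suppose either that $0<\delta\asymp e^{-L}$, or that $|\delta|\le2e^{-L}$ and all the profiles vanish for $l>L$. Then, uniformly in $L$ and $\mathcal C$,
\[\sum_{c\in\mathcal C}e^{-H_L(c)}\int_{-2}^2|f_c(1/2+\delta+it)|^p\,dt\ll\|f\|_p^p.\]
\end{lem}
\begin{proof}
Choose $\rho$ with $(1-\rho)\theta_0>1$. Let $\mu$ be the image of counting measure times $e^Ldt$ under $(c,t)\mapsto w=(c_{l(q)}q^{-s})$, where $s=1/2+\delta+it$. Given $(c,t)$, use the sets
\[R_{c',h}=\{(c',t'):|t-t'|+e^{-L}\asymp e^{-h}\},\qquad c'\in\mathcal C,\quad0\le h\le L.\]
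They have measure $O(e^{L-h})$. Let $v_{c',h}$ have entries $c'_{l(q)}q^{-s}$ for $l(q)\le h$, and $0$ otherwise. In \eqref{eq:sep1}, a level $l\le h$ contributes $O(e^l|t-t'|)$, and a level $l>h$ contributes $O(e^{h-l})$ by \eqref{eq:pnt}. So \eqref{eq:sep1} holds. Moreover,
\[\|w-v_{c',h}\|^2\geq\sum_{l\le h}|c_l-c'_l|^2+\sum_{h<l\le L}|c_l|^2-O(1).\]
For small $\gamma$, the corresponding term in \eqref{eq:sep2} is therefore
\[\ll\exp\Big(-\gamma(L-h)-\gamma\sum_{l\le L}|c_l-c_l'|^2\Big).\]
We may thus take $M\asymp1$. Finally, $\theta\|w\|^2=H_L(c)+L+O(1)$.
\end{proof}

\subsection{Discretization and iteration}
Fix a parameter $\kappa>0$, and put
\[\psi(x)=x\kappa\Big(1-\log\frac{x\kappa}\theta\Big),\qquad X_l(t)=\sum_{l(q)=l}q^{-1/2+it}z_q,\qquad e_\ell(X)=\sum_{|k-\kappa\ell|\le\ell^{2/3}}\frac{(\kappa X)^k}{k!}.\]
For an integer $L>L_0$, divide the levels $1,\dots,L-L_0$ into consecutive blocks of lengths $1,2,3,\dots$, \emph{starting from the top}, and merge the remainder into the last block. For a block $\mathfrak b$ of length $\ell$, let $X_{\mathfrak b}=\sum_{l\in\mathfrak b}X_l$ and $v_{\mathfrak b}=\sum_{l(q)\in\mathfrak b}1/q$. Define
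\[B_{L,t}=\prod_{\mathfrak b}\frac{e_\ell(X_{\mathfrak b}(t))}{e_\ell(v_{\mathfrak b})}.\]
This is the Bohr lift of a polynomial $\sum b_nn^{-1/2+it}n^{-s}$, supported on odd $n$, with $b_n\geq0$ and $\sum b_n/n=1$. On its support $\log n\ll\sum_i ie^{L-L_0-i}$. We fix $L_0$ so large that $\log n\le e^L$ there.

For $0\le h\le h'\le L$, let $W_{L,t}(h,h')$ be the product of the following factors:
\begin{itemize}
\item $|e_\ell(X_{\mathfrak b}(t))/e_\ell(v_{\mathfrak b})|^2$ for each block contained in $(h,h']$;
\item $e^{2\kappa|X_l(t)|}$ for each $l\in(h,h']$ lying in a block not contained in $(h,h']$.
\end{itemize}
It depends only on the levels in $(h,h']$, and
\begin{equation}\label{eq:submult}
W_{L,t}(0,L)=|B_{L,t}|^2,\qquad W_{L,t}(h,L)\ll W_{L,t}(h,h')W_{L,t}(h',L).
\end{equation}

\begin{lem}\label{lem:block}
Fix $x>0$ and $\eps>0$.
\begin{itemize}
\item[(a)] $W_{L,t}(h,h')^x$ is majorized by a finite positive linear combination of functions
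\begin{equation}\label{eq:expo}
\exp\Big(2\re\sum_{h<l\le h'}\lambda_lX_l(t)\Big),\qquad\lambda_l=O(1),
\end{equation}
and this majorant has expectation $\ll e^{-\psi(x)(h'-h)+\eps(L-h)}$.
\item[(b)] If $\kappa=\theta/r$, then $\E W_{L,t}(0,h)^r\ll e^{-\theta h+\eps(L-h)}$. In particular, $\E|B_{L,t}|^p\ll e^{-\theta L}$.
\end{itemize}
\end{lem}
\begin{proof}
If $(a_q)$ is bounded and finitely supported on levels $\geq l_0$, then rotation invariance gives
\begin{equation}\label{eq:laplace}
\E\exp\Big(2\re\sum_qa_qq^{-1/2}z_q\Big)=\exp\Big(\frac1\theta\sum_q\frac{|a_q|^2}q+O(e^{-l_0})\Big).
\end{equation}
Let $X$ be the sum of $X_l(t)$ over $\ell$ consecutive levels, and let $0<\lambda\ll1$. Then
\begin{equation}\label{eq:roots}
e^{2\lambda|X|}\le\sum_{\zeta^{\ell+2}=1}\exp\Big(\frac{2\lambda\re\zeta X}{\cos(\pi/(\ell+2))}\Big),
\end{equation}
and the right-hand side has expectation $\ll\ell e^{\lambda^2\ell/\theta}$. With $y=\ell^{-1/2}$, termwise comparison gives
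\begin{equation}\label{eq:tail}
|e^{\kappa X}-e_\ell(X)|\le\sum_\pm\exp\big(\kappa e^{\pm y}|X|\mp\kappa y\ell-\ell^{1/6}\big)
\end{equation}
for every complex $X$. In particular $e_\ell(v_{\mathfrak b})^{-1}=e^{-\kappa v_{\mathfrak b}}(1+O(\ell^{-2}))$.

For (a), put $\rho^2=\theta/(x\kappa)$ and use
\[|e_\ell(X)|\le\rho^{-\kappa\ell}\exp\big(\kappa\rho|X|+O(\ell^{2/3})\big).\]
By \eqref{eq:roots}, a whole block contributes a majorant of expectation $\exp(-\psi(x)\ell+O(\ell^{2/3}))$. Each remaining level contributes a bounded factor. Only $O(\sqrt{L-h})$ blocks meet $(h,L]$, each has length $O(\sqrt{L-h})$, and at most two are cut. The total loss is thus $\exp(O((L-h)^{5/6}))$.

For (b), we have $p\kappa=2\theta$. By \eqref{eq:roots}, the $p$th moment of \eqref{eq:tail} is $\ll\ell\exp(\theta\ell-p\ell^{1/6})$. With \eqref{eq:laplace}, this shows that a block with lowest level $l_0$ satisfies
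\[\E|e_\ell(X_{\mathfrak b})/e_\ell(v_{\mathfrak b})|^p\le e^{-\theta\ell}\big(1+O(\ell^{-2}+e^{-l_0})\big).\]
The product of the last factors over all blocks is bounded. A block cut at $h$ costs $\exp(O(\sqrt{L-h}))$.
\end{proof}

A \emph{tilt} is a probability measure whose density is proportional to the exponential on the left of \eqref{eq:laplace}. The variables $z_q$ remain independent under it. We call it \emph{neutral for $(h,U)$} if
\[a_q=O(1),\qquad\sum_{l>h}\Big|\sum_{l(q)=l}a_qq^{-1-it}\Big|=O(1)\quad\text{for }t\in U.\]
By \eqref{eq:laplace}, such a tilt changes the expectation of \eqref{eq:expo} by a bounded factor when $t\in U$. So Lemma \ref{lem:block}(a) also holds under the tilt.

\begin{lem}\label{lem:moment}
Let $r>1$, and suppose that $\eta>0$ and $a\in\mathbb R$ satisfy $\eta-\psi(x)\le ax$ for $x=1$ and $x=r$. Let $\omega$ be a finitely supported positive measure with $\omega(U)\ll(e^L|U|)^\eta$ for all intervals of length $|U|\geq e^{-L}$. For $0\le h\le L$ and a set $U$ of diameter $O(e^{-h})$, put
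\[Z(h,U)=\int_UW_{L,t}(h,L)\,d\omega(t).\]
Fix $0<x\le r$ and $\eps>0$. If $\E'$ is the expectation under a tilt neutral for $(h,U)$, then
\[\E'Z(h,U)^x\ll e^{(ax+\eps)(L-h)}.\]
\end{lem}
\begin{proof}
For $x\le1$, use Jensen's inequality and Lemma \ref{lem:block}(a). Let $x>1$, and assume the result for $x-1$, with all choices of $\eps$ and of the constants in the hypotheses. Since $\psi$ is concave, $\eta-\psi(x)\le ax$.

Fix $t\in U$. Partition $U$ into sets $U_{h'}$, $h\le h'\le L$, so that $|t-t'|\asymp e^{-h'}$ on $U_{h'}$ for $h'<L$, and $|t-t'|\ll e^{-L}$ on $U_L$. We apply \eqref{eq:submult} and integrate first over the levels in $(h,h']$. H\"older's inequality and Minkowski's inequality in $L^x$ give
\begin{multline}\label{eq:split}
\E'\big[W_{L,t}(h,L)Z(h,U_{h'})^{x-1}\big]\\
\ll\sup_{t'\in U}\E'W_{L,t'}(h,h')^x\cdot\E'\big[W_{L,t}(h',L)Z(h',U_{h'})^{x-1}\big].
\end{multline}
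The supremum is $\ll e^{(ax-\eta)(h'-h)+\eps(L-h)}$.

In the last factor, replace $W_{L,t}(h',L)$ by its majorant from Lemma \ref{lem:block}(a). Each exponential in the majorant turns the tilt into a new one, with coefficients $a_q+\lambda_{l(q)}q^{it}$. By \eqref{eq:pnt}, the new tilt is neutral for $(h',U_{h'})$. The induction hypothesis bounds the last factor by a constant times
\[e^{(-\psi(1)+a(x-1)+2\eps)(L-h')}\le e^{(ax-\eta+2\eps)(L-h')}.\]
Summation over $h'$ costs a power of $L-h+1$, so
\[\E'\big[W_{L,t}(h,L)Z(h,U)^{x-1}\big]\ll e^{(ax-\eta+4\eps)(L-h)}.\]
We integrate this over $U$ with respect to $\omega$ and use $\omega(U)\ll e^{\eta(L-h)}$.
\end{proof}

Fix $R$. Let $\mathcal T$ be the set of pairs $I=(L,t)$ with $L>L_0$, $t\in\frac12e^{-L}\mathbb Z$ and $|t|\le R+1$. The next lemma is where $p_\alpha$ enters.

\begin{lem}\label{lem:square}
Let $\alpha>0$, $0<p<p_\alpha$ and $\kappa=\theta/r$. Then
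\[\E\Big(\sum_{I\in\mathcal T}|c_IB_I|^2\Big)^r\ll\sum_{I=(L,t)\in\mathcal T}|c_I|^pe^{-\theta L}.\]
\end{lem}
\begin{proof}
For $r\le1$ this follows from Lemma \ref{lem:block}(b). Let $r>1$ and $a=(1-\theta)/r$. We have $\psi(r)=\theta$ and $\psi(1)=\theta(1+\log r)/r$. The assumption $r-1<\theta\log r$ says exactly that
\[\theta+a(r-1)=1-a<\psi(1).\]
Hence Lemma \ref{lem:moment} applies with $\eta=1$ to the counting measure on each layer of $\mathcal T$. Choose $b>a$ with $\theta+b(r-1)<\psi(1)$, and put $Z=\sum_{(L',t')\in\mathcal T}e^{-bL'}|B_{L',t'}|^2$. By H\"older's inequality,
\[\Big(\sum_I|c_IB_I|^2\Big)^r\le\sum_{I=(L,t)}|c_I|^pe^{b(r-1)L}|B_I|^2Z^{r-1}.\]
It is therefore enough to prove that $\E[|B_{L,t}|^2Z^{r-1}]\ll e^{-(\theta+b(r-1))L}$.

Write $Z=\sum Z_{L',h}$, where $0\le h\le\min(L,L')$. Here $Z_{L',h}$ collects the terms of layer $L'$ with $|t-t'|\asymp e^{-h}$, or with $|t-t'|\ll e^{-h}$ if $h=\min(L,L')$. Put $j=L-h$ and $k=L'-h$. We split at level $h$ as in \eqref{eq:split}. For the levels up to $h$ we use Lemma \ref{lem:block}(b). For the others we tilt by the majorant of $W_{L,t}(h,L)$ and use Lemma \ref{lem:moment} with $x=r-1$. (If $j=0$ or $k=0$, one of the two factors is constant and no tilt is needed.) This gives
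\begin{align*}
\E\big[|B_{L,t}|^2Z_{L',h}^{r-1}\big]&\ll e^{-b(r-1)L'-\theta h-\psi(1)j+a(r-1)k+\eps(j+k)}\\
&\le e^{-(\theta+b(r-1))L}e^{-\eps(j+k)}
\end{align*}
for small $\eps$. We sum over $j$ and $k$, by subadditivity if $r\le2$ and by Minkowski's inequality if $r>2$.
\end{proof}

Fix $\chi\in C_c^\infty(3,9)$ with $\sum_{L\in\mathbb Z}\chi(e^{-L}\xi)=1$ for $\xi>0$. Let $K$ be the Schwartz function with $4\pi\int K(y)e^{-iy\xi}dy=e^\xi\chi(\xi)$. For a moderate function $G$, set
\begin{equation}\label{eq:coef}
c_{L,t}=\int_{\mathbb R}G\big(1/2+it+e^{-L}(1+iy)\big)K(y)\,dy.
\end{equation}

\begin{lem}[Discretization]\label{lem:disc}
There are Dirichlet polynomials $g_I$, $I\in\mathcal T$, supported on the odd integers, with the following properties.
\begin{itemize}
\item[(a)] If $|G|\le1+\delta^{-C}$ and $c_I$ is given by \eqref{eq:coef}, then $G-\sum_{I\in\mathcal T}c_Ig_I$ is bounded in $C^2(\Omega_R)$ by a constant depending only on $C$, $R$ and $\kappa$.
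\item[(b)] For arbitrary coefficients, $\|\sum c_Ig_I\|_p^p\ll\E(\sum|c_IB_I|^2)^r$ if $p>1$, and $\|\sum c_Ig_I\|_p^p\ll\sum\E|c_IB_I|^p$ if $p\le1$.
\end{itemize}
\end{lem}
\begin{proof}
Take $\varphi\in C_c^\infty(1,10)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[2,9]$. Write $N=e^L$, and let $g_{L,t}$ have Bohr lift $B_{L,t}Y_{L,t}$, where
\[Y_{L,t}=\sum_q\frac{\log q}N\varphi\Big(\frac{\log q}N\Big)q^{-1/2+it}z_q.\]
For bounded $u$ with $\re u\geq-1/N$, the prime number theorem gives
\begin{equation}\label{eq:smoothpnt}
\sum_q\frac{\log q}N\varphi\Big(\frac{\log q}N\Big)q^{-1-u}=\int\varphi(\xi)e^{-Nu\xi}\,d\xi+O(e^{-c\sqrt N}).
\end{equation}
The function $\varphi_L(\xi)=\sum_n(b_n/n)\varphi(\xi-N^{-1}\log n)$ is smooth uniformly in $L$, is supported in $[1,11]$, and equals $1$ on $[3,9]$. Let $\Psi_L$ be its Laplace transform. By \eqref{eq:smoothpnt} and Cauchy's estimates,
\begin{equation}\label{eq:atom}
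g_{L,t}(s)=\Psi_L(N(s-1/2-it))+O(N^2e^{-c\sqrt N})\quad\text{in }C^2(\Omega_R).
\end{equation}

We expand $G$ in the manner of Frazier and Jawerth \cite{FJ}. Suppose first that $G(s)=\int_0^\infty\phi(\xi)e^{-(s-1/2)\xi}d\xi$. Expand $\phi(\xi)\chi(\xi/N)$ in a Fourier series on $[0,4\pi N]$, and multiply by $\varphi_L(\xi/N)$. This yields
\begin{equation}\label{eq:expansion}
G(s)=\int_{\mathbb R}G(3/2+iy)K_s(y)\,dy+\sum_{L>L_0}\sum_{t\in\frac1{2N}\mathbb Z}c_{L,t}\Psi_L(N(s-1/2-it)).
\end{equation}
Here $K_s$ has Fourier transform $\chi_0(\xi)e^{(3/2-s)\xi}$, where $\chi_0\in C_c^\infty(\mathbb R)$ equals $1-\sum_{L>L_0}\chi(e^{-L}\xi)$ for $\xi\geq0$. For a general moderate $G$, apply \eqref{eq:expansion} to $G(s)/(1+\eps s)^2$ and use dominated convergence.

The integral in \eqref{eq:expansion} is entire in $s$ and locally bounded independently of $G$. We have $c_{L,t}\ll N^C$, while $\Psi_L$ and its derivatives decay faster than any power in the closed right half-plane. Hence the terms with $|t|>R+1$ contribute $O(1)$ in $C^2(\Omega_R)$, and so do the errors in \eqref{eq:atom}. This proves (a).

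For $p\le1$, part (b) holds because $Y_I$ is independent of $B_I$ and $\E|Y_I|^2\ll1$. For $p>1$, write $\sum c_IB_IY_I=\sum_q\xi_qz_q$ by expanding $Y_I$. Then $\xi_q$ depends only on the primes below $q$, so Burkholder's square function inequality \cite{burkholder} bounds the $p$th moment by a constant times $\E(\sum|\xi_q|^2)^r$. Each $q$ occurs for at most three values of $L$. By \eqref{eq:smoothpnt},
\begin{align*}
\sum_q|\xi_q|^2&\ll\sum_L\sum_q\frac{\log q}{Nq}\varphi\Big(\frac{\log q}N\Big)\Big|\sum_tc_{L,t}B_{L,t}q^{it}\Big|^2\\
&\ll\sum_L\sum_{t,t'}\frac{|c_{L,t}B_{L,t}||c_{L,t'}B_{L,t'}|}{(1+N|t-t'|)^2}\ll\sum_I|c_IB_I|^2.\qedhere
\end{align*}
\end{proof}

The iteration is a variant of Seip's \cite{seip}, in which compactness supplies the contraction.

\begin{lem}\label{lem:iter}
Let $S\subset\Omega_R$, and let $\mathcal X$ be a quasi-normed space of analytic functions in $\Ch$ with locally uniformly bounded point evaluations. Assume the following.
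\begin{itemize}
\item[(i)] For each $G\in\mathcal X$ there is $f\in\Dp$, supported on the odd integers, with $\|f\|_p+\|G-f\|_{C^2(\Omega_R)}\ll\|G\|_{\mathcal X}$.
\item[(ii)] For each analytic $H\in C^1(\overline{\Omega_R})$ there is $G\in\mathcal X$ with $G=H$ on $S$ and $\|G\|_{\mathcal X}\ll\|H\|_{C^1(\Omega_R)}$.
\end{itemize}
Then every $G\in\mathcal X$ agrees on $S$ with some $f\in\Dp$, and $S\in Z(\Dp)$.
\end{lem}
\begin{proof}
Suppose that a compactly supported measure annihilates $n^{-s}$ for all odd $n$. Its Laplace transform is of exponential type and vanishes at the points $\log n$, so it is identically zero. Thus every polynomial is a locally uniform limit of Dirichlet polynomials supported on the odd integers. These are consequently dense among the analytic functions in $C^1(\overline{\Omega_R})$.

The errors $G-f$ in (i) with $\|G\|_{\mathcal X}\le1$ form a relatively compact subset of $C^1(\overline{\Omega_R})$. This set has a finite $\eps$-net of such Dirichlet polynomials. Adding a member of the net to $f$, we obtain
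\[\|f\|_p\le C_\eps\|G\|_{\mathcal X},\qquad\|G-f\|_{C^1(\Omega_R)}\le\eps\|G\|_{\mathcal X}.\]
For small $\eps$, (ii) gives $G_1$ with $G_1=G-f$ on $S$ and $\|G_1\|_{\mathcal X}\le\|G\|_{\mathcal X}/2$. Repeat this with $G_1$, and so on. The sum of the resulting Dirichlet series converges in $\Dp$, is supported on the odd integers, and equals $G$ on $S$.

By (ii), we can choose $G$ equal to $2^{-s}$ on $S$. If $f$ is the series just constructed, then $2^{-s}-f(s)$ vanishes on $S$ and is not identically zero.
\end{proof}

To verify (ii), we need a function which vanishes on $S$ and, away from $S$, is bounded below up to the line $\sigma=1/2$.

\begin{lem}\label{lem:local}
If $S\in Z(\Ap)$ is bounded, then some $G_0\in\Ap$ vanishes on $S$ and satisfies $|G_0(s)|\asymp|s|^{-M}$, for some $M$, outside a bounded subset of $\Ch$.
\end{lem}
\begin{proof}
By Horowitz's theorem on subsets of zero sets (\cite{horowitz}; see \cite[Chapter 4]{HKZ} for the weighted spaces), some $G\in\Ap$ has exactly the zeros $S$. Let $S\subset\Omega_{R_0}$. Then $\log G$ is analytic in $\Ch\setminus\overline{\Omega_{R_0}}$.

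By \eqref{eq:logint}, $\delta^{-3/4}\log|G|$ is integrable on bounded sets. Fubini's theorem gives $t_-<-R_0-2$ and $t_+>R_0+2$ such that $\delta^{-7/4}\log|G|$ is integrable over the cones $|t-t_\pm|<3\delta<1$. Put $s_\pm=1/2+it_\pm$. The gradient estimate for harmonic functions gives $G'/G\ll\delta^{-5/4}$, and so $\log G\ll\delta^{-1/4}$, near $s_\pm$ in the cones $|t-t_\pm|\le\delta$.

Let $Q$ be the rectangle $0<\delta<R_0+2$, $t_-<t<t_+$, and put
\[v(s)=\frac1{2\pi i}\int_{\partial Q\cap\Ch}\frac{\log G(w)}{w-s}\,dw.\]
By the jump relation, the function $G_1$ equal to $Ge^{-v}$ in $Q$ and to $e^{-v}$ outside $\overline Q$ extends analytically to $\Ch$. We may push the contour away from $s$, staying in the smaller cones near $s_\pm$. This shows that $v(s)\ll1+\sum_\pm|s-s_\pm|^{-1/4}$. Since $\re(s-s_\pm)^{-1/2}\gg|s-s_\pm|^{-1/2}$ in $\Ch$, the function
\[G_0(s)=s^{-M}G_1(s)\exp\big(-(s-s_+)^{-1/2}-(s-s_-)^{-1/2}\big)\]
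has the required properties when $M$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take $G_0$ from Lemma \ref{lem:local}. Choose $R$ so that $S\subset\Omega_{R-2}$ and $|G_0|\gg1$ on $\Omega_R\setminus\Omega_{R-2}$. We check the hypotheses of Lemma \ref{lem:iter} for $\mathcal X=\Ap$, using $\kappa=\theta/r$.

The rapid decay of $K$ and the sub-mean value property of $|G|^p$ give
\[\sum_t|c_{L,t}|^p\ll e^{2L}\int_{1/2<e^L\delta<2}|G|^p\,dm.\]
Hence $\sum|c_{L,t}|^pe^{-\theta L}\ll\|G\|_{\Ap}^p$. Also $|G(s)|\ll\delta^{-\theta/p}\|G\|_{\Ap}$. So (i) follows from Lemmas \ref{lem:square} and \ref{lem:disc}.

For (ii), we follow \cite{seip}. Let $\Theta$ be smooth on $\overline{\Ch}$, equal to $1$ on $\Omega_{R-2}$ and to $0$ on $\Ch\setminus\Omega_{R-1}$. Put
\begin{equation}\label{eq:dbar}
G=\Theta H-G_0u,\qquad u(s)=\frac1\pi\int_{\Omega_R}\frac{H(w)\overline\partial\Theta(w)}{G_0(w)(s-w)}\,dm(w).
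\end{equation}
Then $G$ is analytic in $\Ch$ and $G=H$ on $S$. Since $\|u\|_\infty\ll\|H\|_\infty$, we have $\|G\|_{\Ap}\ll\|H\|_\infty$.
\end{proof}

Lemma \ref{lem:iter} also extends the interpolation result of \cite{brevig}.

\begin{cor}
Let $\alpha>0$ and $0<p<p_\alpha$, and let $S\in Z(\Ap)$ be bounded. Then every function in $\Ap$ agrees on $S$ with a function in $\Dp$.
\end{cor}

\subsection{The range $p\geq p_\alpha$}
Write
\[\|g\|_{(L)}^2=\int_0^1|g(1/2+e^{-L}+it)|^2\,dt.\]
The supremum of $\|g\|_{(L)}$ over the unit ball of $\Ap$ is $\gg e^{\beta L/p}$. We show that Dirichlet series fall short of this.

\begin{lem}\label{lem:small}
If $\alpha>0$ and $p\geq p_\alpha$, then $\sup_{\|f\|_p\le1}\|f\|_{(L)}=o(e^{\beta L/p})$ as $L\to\infty$.
\end{lem}
\begin{proof}
It suffices to consider Dirichlet polynomials. Given a finite sequence $b=(b_0,\dots,b_{J-1})$ in $[1,3/2]$ and a large $L$, let $c$ be the profile with $c_{L-i}=b_i$ and all other entries equal to $1$. Put
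\[\Lambda(b)=\limsup_{L\to\infty}\sup_{\|f\|_p\le1}e^{-H_L(c)/p}\|f_c\|_{(L)},\qquad\Lambda=\sup_b\Lambda(b).\]
Lemma \ref{lem:line} shows that $\Lambda<\infty$. We assume that $\Lambda>0$ and derive a contradiction.

Let $0<x<1$, $0<\eps<\Lambda/4$ and $\kappa=\theta/r$. Choose $b$ with $\Lambda(b)>\Lambda-\eps$. By appending ones, we may take $J$ as large as we like. For a large integer $j$, put $h=L-J-j$, and let $c(\lambda)$ be $c$ with the entries $h<l\le h+j$ replaced by $\lambda$. Let $c^*(\lambda)$ be $c(\lambda)$ with the entries $l>L-J$ replaced by $0$. By Lemma \ref{lem:line} at level $L-J$, we can fix $J$ so that
\begin{equation}\label{eq:trunc}
\|f_{c^*(\lambda)}\|_{(L)}\le Ce^{(H_L(c(\lambda))-\beta J)/p}\le\eps e^{H_L(c(\lambda))/p}
\end{equation}
for $1\le|\lambda|\le3/2$ and $\|f\|_p\le1$. Define
\[u(\lambda)=e^{-H_L(c)/p}\big(f_{c(\lambda)}-f_{c^*(\lambda)}\big),\qquad V(\zeta)=\log\big\|u(e^{\zeta/\sqrt j})\big\|_{(L)}-\kappa\sqrt j\re\zeta.\]
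The function $V$ is subharmonic and bounded above in the strip $-\frac12\sqrt j\log r\le\re\zeta\le x$. For each $j$, we can choose an arbitrarily large $L$, and $f$ with $\|f\|_p\le1$, so that
\begin{equation}\label{eq:centre}
V(0)\geq\log(\Lambda-2\eps).
\end{equation}

\emph{The right edge.} Here $|\lambda|=e^{x/\sqrt j}$, so
\[\frac{H_L(c(\lambda))-H_L(c)}p=\frac{\kappa j}2(|\lambda|^2-1)\le\kappa\sqrt jx+2\kappa x^2.\]
The argument of $\lambda$ can be absorbed into $f$ without changing $\|f\|_p$. The sequence $(b,|\lambda|,\dots,|\lambda|)$ competes in the definition of $\Lambda$. For large $L$, these facts and \eqref{eq:trunc} give
\begin{equation}\label{eq:right}
V(x+iy)\le\log(\Lambda+2\eps)+2\kappa x^2,\qquad y\in\mathbb R.
\end{equation}

Next choose $D$ with $\sum_{k\in\mathbb Z}e^{-\gamma k^2D^2/2}\le2$, where $\gamma$ comes from Lemma \ref{lem:line} with $\theta_0=\theta$. For fixed $n$ and large $j$, that lemma applies to the profiles $c(\lambda_k)$, where
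\[\lambda_k=e^{(x+iy+ikD)/\sqrt j},\qquad0\le k<n.\]
If $n$ is large in terms of $\Lambda$, one of them satisfies $\|f_{c(\lambda_k)}\|_{(L)}\le\frac14\Lambda e^{H_L(c(\lambda_k))/p}$. Letting $y$ run through $[0,D)$, we conclude that
\begin{equation}\label{eq:dip}
V(x+iy)\le\log(\Lambda/2)+2\kappa x^2
\end{equation}
on a subset of $[0,nD]$ of measure at least $D$. The numbers $n$ and $D$ do not depend on $x$, $\eps$, $J$ or $j$.

\emph{The left edge.} Here $\theta|\lambda|^2=\kappa$. Put $\Delta=e^{-h}$ and $N=e^L$. Let $F_{s_1}$ be the polynomial obtained from $F$ by substituting $z_q=q^{-s_1}$ for $l(q)\le h$, and let $A(s_1)=(\E|F_{s_1}|^2)^{1/2}$. Apply Lemma \ref{lem:line} at level $h$ with the remaining variables fixed, and then take expectations. Since $p>2$, we get
\begin{equation}\label{eq:trunk}
\int_{-2}^2A(1/2+\delta+it)^2\,dt\ll e^{2\beta h/p},\qquad|\delta|\le2\Delta.
\end{equation}
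Put
\[g(s_1,s)=F_{s_1}\big((c(\lambda)_{l(q)}q^{-s})_q\big)-F_{s_1}\big((c^*(\lambda)_{l(q)}q^{-s})_q\big),\]
so that $g(s,s)=f_{c(\lambda)}(s)-f_{c^*(\lambda)}(s)$. On the line $s=1/2+1/N+it$, the functionals $F_{s_1}\mapsto g(s_1,s)$ have the Gram kernel $\Pi_1(w)(\Pi_2(w)-1)$ with respect to the $L^2$ norm, where $w=2/N+i(t-t')$. Here $\Pi_1$ and $\Pi_2$ are the products of
\[\sum_{k\geq0}(k+1)^\alpha|c(\lambda)_{l(q)}|^{2k}q^{-k(1+w)}\]
over $h<l(q)\le h+j$ and over $l(q)>L-J$, respectively. For $|t-t'|\le\Delta$, \eqref{eq:pnt} gives
\[\Pi_1(w)\ll(\Delta/|w|)^\kappa,\qquad\Pi_2(w)-1\ll_J(N|w|)^{-1}.\]
By Schur's test, every interval $U$ of length $\Delta$ therefore satisfies
\[\int_U|g(s_1,s)|^2\,dt\ll_JN^{-1}(N\Delta)^\kappa A(s_1)^2.\]
Let $t_U$ be the midpoint of $U$. For $t\in U$, the value $|g(s,s)|^2$ is at most a constant times the average of $|g(s_1,s)|^2$ over the disc $|s_1-1/2-it_U|<2\Delta$. We sum over intervals $U$ covering $[0,1]$ and use \eqref{eq:trunk}, to obtain
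\[\|f_{c(\lambda)}-f_{c^*(\lambda)}\|_{(L)}^2\ll_Je^{(\kappa-1)j+2\beta h/p}.\]
As $H_L(c)\geq\beta(h+j)$, it follows that $\|u(\lambda)\|_{(L)}\ll_Je^{j(1-r)/p}$. On the left edge we thus have
\begin{equation}\label{eq:left}
V\le C_J+\frac jp\big(\theta\log r-(r-1)\big)\le C_J,
\end{equation}
because $p\geq p_\alpha$.

\emph{Conclusion.} As $j\to\infty$, the harmonic measure at $0$ of the left edge tends to $0$. Its density on the right edge tends to $x/(\pi(x^2+y^2))$, locally uniformly. So the set where \eqref{eq:dip} holds has harmonic measure at least $\gamma_1x$ for large $j$, where $\gamma_1=D/(4+4n^2D^2)$. From \eqref{eq:centre}, \eqref{eq:right}, \eqref{eq:dip} and \eqref{eq:left} we get
\[\log(\Lambda-2\eps)\le\log(\Lambda+2\eps)+2\kappa x^2-\gamma_1x\log2.\]
Letting $\eps\to0$ gives $\gamma_1\log2\le2\kappa x$, which is false for small $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
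We use a lacunary product of Horowitz's type \cite{horowitz}. By Lemma \ref{lem:small}, there are integers $L_k$, increasing as fast as we please, such that $\|f\|_{(L_k)}\le4^{-k}N_k^{\beta/p}\|f\|_p$, where $N_k=e^{L_k}$. Define $A_k$ by $A_1\cdots A_k=2^{-k}N_k^{\beta/p}$. We may assume that $A_k\geq3^k$ and $\log A_k\le2^{-k}N_k$. The product
\[G(s)=\prod_{k\geq1}\big(1+A_ke^{-N_k(s-1/2)}\big)\]
satisfies $|G(s)|\ll1+\sum_k2^{-k}N_k^{\beta/p}e^{-N_k\delta}$. Hence $G(s)/s^M\in\Ap$ for large $M$. Let $S$ consist of its zeros $1/2+(\log A_k+(2n+1)\pi i)/N_k$ with imaginary part in $[0,1]$.

Suppose that $f\in\Dp$ vanishes on $S$ and $f\not\equiv0$. Apply \eqref{eq:green} to $f$ with $\delta=1/N_k$. The left-hand side is at least
\[\sum_{i\le k}(\log A_i-N_i/N_k)\big(1+O(1/N_i)\big)=\log(2^{-k}N_k^{\beta/p})+O(1).\]
The right-hand side is at most $\log(4^{-k}N_k^{\beta/p})+O(1)$. This is impossible for large $k$.
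\end{proof}

\section{Blaschke-type conditions for $\Hp$}
We now take $\alpha=0$, so that $\theta=1$. For $p>2$ we choose $\kappa=e^{1-r\lambda_p}$. Then $r\kappa=e^{1-\lambda_p}$, and
\begin{equation}\label{eq:kappa}
\kappa<1<r\kappa<e,\qquad\psi(1)=\psi(r)=\eta_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hardy}(a) for $\eta<\eta_p$]
Let $S=(s_j)$ be bounded with $\sum\delta_j^\eta<\infty$, where $s_j=1/2+\delta_j+it_j$. We apply Lemma \ref{lem:iter} to the space $\mathcal X$ with norm
\[\|G\|_{\mathcal X}=\|G\|_\infty+\sup_{0<\delta\le|U|\le1}\Big(\frac\delta{|U|}\Big)^\eta\int_U|G'(1/2+\delta+it)|\,dt,\]
where $U$ denotes an interval.

Let $\|G\|_{\mathcal X}\le1$. Then $c_{L,t}\ll1$. Since $\int K=0$, integration by parts in \eqref{eq:coef} also gives
\[c_{L,t}\ll\int_{\mathbb R}\frac{|G'(1/2+e^{-L}+iy)|}{(1+e^L|t-y|)^3}\,dy.\]
Thus the measure with mass $|c_{L,t}|^2$ at $t$, for $(L,t)\in\mathcal T$, satisfies the hypothesis of Lemma \ref{lem:moment}. By \eqref{eq:kappa}, we may take $a=(\eta-\eta_p)/r<0$ there. The $L^r$ norm of $\sum_t|c_{L,t}B_{L,t}|^2$ is then $O(e^{aL/2})$, which is summable. Hence (i) follows from Lemma \ref{lem:disc}.

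For (ii) we use a product of Shapiro--Shields type \cite{shapiro},
\[G_0=\prod_j(1-w_j),\qquad w_j(s)=\Big(\frac{2\delta_j}{s+\overline{s_j}-1}\Big)^\eta.\]
It vanishes on $S$ and tends to $1$ as $|s|\to\infty$. The inequality $\re\zeta^\eta\geq(\re\zeta)^\eta$, valid for $\re\zeta>0$, gives $\re(1/w_j)\geq2^{-\eta}$. Therefore
\[|1-w_j|^2\le1-(2-2^\eta)\re w_j\le e^{-2c|w_j|}\]
for some $c>0$. It follows that $|G_0|\le1$ and
\[|G_0'(s)|\ll\exp\Big(-c\sum_j|w_j(s)|\Big)\sum_j\frac{\delta_j^\eta}{|s+\overline{s_j}-1|^{1+\eta}}.\]
Let $\delta\le|U|$, and put $D_j=|U|+\delta_j+\operatorname{dist}(t_j,U)$ and $V=\sum_j(\delta_j/D_j)^\eta$. For $t\in U$ we have $\sum_j|w_j|\geq V$. Treating the cases $D_j\le2|U|$ and $D_j>2|U|$ separately, we also find that
\[\int_U|s+\overline{s_j}-1|^{-1-\eta}\,dt\ll(|U|/\delta)^\eta D_j^{-\eta}.\]
Hence $\int_U|G_0'|\,dt\ll(|U|/\delta)^\eta Ve^{-cV}$, and so $G_0\in\mathcal X$.

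Now take $R$ large and define $G$ by \eqref{eq:dbar}. The density $H\overline\partial\Theta/G_0$ and its gradient are $O(\|H\|_{C^1})$ in $\Ch$. Consequently $u\ll\|H\|_{C^1}$ and $\partial u\ll\log(2+1/\delta)\|H\|_{C^1}$. Since $G'=\partial(\Theta H)-G_0'u-G_0\partial u$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}(a) for $\eta\geq\eta_p$]
It suffices to treat $\eta=\eta_p$. Let $\|f\|_p\le1$. Let $\nu(n)$ be the number of odd prime factors of $n$, with multiplicity, and let $f_k$ be the part of $f$ supported on $\nu(n)=k$. Averaging over rotations shows that $\|f_k\|_2\le\|f_k\|_p\le1$.

Let $l$ be large and $\delta\asymp e^{-l}$. Lemma \ref{lem:line}, with the profile equal to $\sqrt{r\kappa}$ at all positive levels, gives
\begin{equation}\label{eq:high}
\int_{-2}^2|f_k(s)|^p\,dt\ll(r\kappa)^{-rk}e^{(r\kappa-1)l}=(r\kappa)^{-r(k-\kappa l)}e^{(\eta_p-1)l}.
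\end{equation}
For $|y|=\kappa$, the series $\sum_ny^{\nu(n)}n^{-1-w}$ equals $w^{-y}$ times a function analytic near $\re w\geq0$, because $\zeta$ has no zeros on $\sigma=1$. Its second derivative is thus $\ll|w|^{-2-\re y}$ for bounded $w$. The functionals $f\mapsto f_k'(s)$ on $\mathscr H^2$ have the Gram kernel $\sum_{\nu(n)=k}(\log n)^2n^{-1-w}$, where $w=2\delta+i(t-t')$. Cauchy's formula in $y$ and Schur's test give
\begin{equation}\label{eq:low}
\int_{-2}^2|\delta f_k'(s)|^2\,dt\ll\kappa^{-k}\int_{-\pi}^\pi\delta^{1-\kappa\cos\phi}\,d\phi\ll l^{-1/2}\kappa^{-(k-\kappa l)}e^{(\eta_p-1)l}.
\end{equation}
Define $A$ by $\kappa^{-A}=l^{1/4}$. Write $f=f^\flat+f^\sharp$, where $f^\flat$ is the sum of the $f_k$ with $k\le\kappa l+A$. Summing the geometric series arising from \eqref{eq:high} and \eqref{eq:low}, we find $\gamma>0$ such that
\[\int_{-2}^2\big(|\delta(f^\flat)'|^2+|f^\sharp|^p\big)\,dt\ll l^{-2\gamma}e^{(\eta_p-1)l}.\]
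Call a rectangle $e^{-l}\le\delta\le e^{1-l}$, $ne^{-l}\le t\le(n+1)e^{-l}$, with $0\le n\le e^l$, a \emph{box of level $l$}. By the sub-mean value property and Cauchy's estimate, the number of boxes of level $l$ on which $\sup\delta|f'|>\eps$ is
\begin{equation}\label{eq:boxes}
\ll\eps^{-p}l^{-2\gamma}e^{\eta_pl},\qquad0<\eps\le1.
\end{equation}

Let $L$ run through the large powers of $2$, and put $M=\lceil L^{-\gamma}e^{\eta_pL}\rceil$. Let $S$ consist of all the points $1/2+e^{-L}+in/M$ with $0\le n<M$. Then $\sum\delta_j^{\eta_p}<\infty$. Suppose that $f$ vanishes on $S$.

Let $\Gamma_n$ be the polygonal path from $1/2+e^{-L}+in/M$ through $1/2+(1+in)/M$ to $1/2+(1+i(n+1))/M$. It is covered by boxes of levels $\log M\le l\le L$, with $O(1)$ boxes of each level. Each such box meets $O(1)$ of the paths. Call a box of level $l$ bad if $\sup\delta|f'|>\eps(1+L-l)^{-2}$ on it. By \eqref{eq:boxes}, the number of bad boxes is $\ll\eps^{-p}L^{-2\gamma}e^{\eta_pL}=o(M)$. If $\Gamma_n$ meets no bad box, then $|f|\ll\eps$ on $\Gamma_n$.

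Thus $f(1/2+1/M+it)\to0$ in measure on $[0,1]$. Since $f\in\mathscr H^2$, we have $f(s)/s\in H^2(\Ch)$ by \cite{HLS}. Hence $f\equiv0$, and $S\notin Z(\Hp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}(b)]
We recall the construction of \cite{AM}. Let $Q_x(s)=x^{-1/2}\sum_{n\le x}n^{-s}$. Harper \cite{harper} proved that $\|Q_x\|_p\to0$ as $x\to\infty$ for $p<2$. On the other hand, $|Q_x|\asymp1$ on the segment $\delta=1/\log x$, $0\le t\le1$, for large $x$.

Choose $A_k$ and $x_k$ inductively. First take $A_k$ so large that, for all large $x$, the function $A_k|Q_x|$ exceeds $k+1+\sup_{\Ch}|\sum_{i<k}A_iQ_{x_i}|$ on its segment. Then take $x_k$ so large that $A_kQ_{x_k}$ has norm at most $2^{-k}$, and modulus at most $2^{-k}$ on the earlier segments. The sum $f=\sum_kA_kQ_{x_k}$ lies in $\Hp$, and $|f|\geq k$ on the $k$th segment.

The right-hand side of \eqref{eq:green} is therefore unbounded above for this $f$. So its zeros in the support of $\chi_1(t)\chi_2(\delta)$ violate the Blaschke condition.
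\end{proof}

\begin{rem}
By subharmonicity, $\Hp\subset\Dp$ for every $\alpha>0$. Theorem \ref{thm:main}(a) thus gives $Z(\Hp)\subset Z(\Ap)$ for all $p>0$ and all $\beta>0$, which limits the failure of the Blaschke condition for $p<2$. We do not have a complete description of the bounded zero sequences of $\Hp$ for $p\neq2$, or of $\Dp$ for $p\geq p_\alpha$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AM} V. Allu and D. K. Mondal, \emph{Local Nevanlinna embedding for Hardy space of Dirichlet series below critical exponent}, arXiv:2610.25002.
\bibitem{BL} M. Bailleul and P. Lef\`evre, \emph{Some Banach spaces of Dirichlet series}, Studia Math. \textbf{226} (2015), 17--55.
\bibitem{bayart} F. Bayart, \emph{Hardy spaces of Dirichlet series and their composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.
\bibitem{BB} F. Bayart and O. F. Brevig, \emph{Composition operators and embedding theorems for some function spaces of Dirichlet series}, Math. Z. \textbf{293} (2019), 989--1014.
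\bibitem{BMT} R. de la Bret\`eche, M. Munsch and G. Tenenbaum, \emph{Small G\'al sums and applications}, arXiv:1906.12203.
\bibitem{brevig} O. F. Brevig, \emph{Zeros of functions in Bergman-type Hilbert spaces of Dirichlet series}, Math. Scand. \textbf{119} (2016), 237--248.
\bibitem{burkholder} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.
\bibitem{chen} B. Chen, X. Fang, F. Guo, S. Hou, Y. Shao and Q. Zhou, \emph{The local embedding problem for Hardy spaces of Dirichlet series}, arXiv:2609.11560.
\bibitem{FJ} M. Frazier and B. Jawerth, \emph{Decomposition of Besov spaces}, Indiana Univ. Math. J. \textbf{34} (1985), 777--799.
\bibitem{gallager} R. G. Gallager, \emph{A simple derivation of the coding theorem and some applications}, IEEE Trans. Inform. Theory \textbf{11} (1965), 3--18.
\bibitem{harper} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020), e1.
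\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu, \emph{Theory of Bergman spaces}, Springer, New York, 2000.
\bibitem{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.
\bibitem{horowitz} C. Horowitz, \emph{Zeros of functions in the Bergman spaces}, Duke Math. J. \textbf{41} (1974), 693--710.
\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.
\bibitem{olsen} J.-F. Olsen, \emph{Local properties of Hilbert spaces of Dirichlet series}, J. Funct. Anal. \textbf{261} (2011), 2669--2696.
\bibitem{SS} E. Saksman and K. Seip, \emph{Some open questions in analysis for Dirichlet series}, Contemp. Math. \textbf{679} (2016); arXiv:1601.01616.
\bibitem{seip} K. Seip, \emph{Zeros of functions in Hilbert spaces of Dirichlet series}, Math. Z. \textbf{274} (2013), 1327--1339.
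\bibitem{shapiro} H. S. Shapiro and A. L. Shields, \emph{On the zeros of functions with finite Dirichlet integral and some related function spaces}, Math. Z. \textbf{80} (1962), 217--229.
\end{thebibliography}
\end{document}
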